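\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\newcommand{\RD}{\overline{\Diamond}}
\newcommand{\RB}{\overline{\Box}}
\newcommand{\Lang}{(\Diamond_{\ge},\RD)}
\newcommand{\Full}{(\Diamond_{\ge},\RD_{\ge})}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\SIQ}{\mathcal{SIQ}^-}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\bit}{\mathit{bit}}
\newcommand{\cin}{\mathit{in}}
\newcommand{\cout}{\mathit{out}}
\newcommand{\carry}{\mathit{carry}}
\newcommand{\spy}{\mathit{spy}}
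\newcommand{\east}{\mathit{east}}
\newcommand{\north}{\mathit{north}}
\newcommand{\ExpTime}{\textnormal{\textsc{ExpTime}}}
\newcommand{\NExpTime}{\textnormal{\textsc{NExpTime}}}

\title{Finite Models of Graded Modal Logics with Converse:\\ Tight Bounds and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over transitive frames, the modal language with graded forward modalities and the basic converse modality has the finite model property. This was proved by Bednarczyk, Kiero\'nski and Witkowski, with a non-elementary bound on the size of models. We show that the optimal bound is $2^{2^{\Theta(n)}}$, for both local and global satisfiability over K4, D4 and S4. We then allow several accessibility relations, each ranging over a class from the modal cube. The doubly exponential bound extends to local satisfiability. In contrast, global satisfiability in finite models is undecidable exactly when there are at least two relations and one of them ranges over K4, D4 or S4. In particular, finite satisfiability is undecidable for the description logic $\SIQ$, whose unrestricted satisfiability is decidable. Finally, we determine the complexity over Euclidean frames when grades are written in unary.
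\end{abstract}

\section{Introduction}

Graded modalities let a formula count the successors of a world, and converse modalities let it inspect the predecessors. Both are common in knowledge representation, where the accessibility relation is often transitive and the intended structures are often finite. This paper asks when formulas using both features have finite models, and how large these models must be.

We use the notation of Bednarczyk, Kiero\'nski and Witkowski~\cite{BKW}, except that converse modalities are marked with a bar. The formula $\Diamond_{\ge c}\psi$ asks for at least $c$ successors satisfying $\psi$, and $\RD_{\ge c}\psi$ for at least $c$ such predecessors. The language $\Full$ has all these modalities. Its fragment $\Lang$ looks backwards only through $\RD=\RD_{\ge1}$. A logic is named by a class of frames followed by a language. For instance, $\mathrm{K4}\Lang$ is the latter language over transitive frames, and D4 and S4 add seriality and reflexivity, respectively.

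Over K4, D4 and S4, the graded language without converse has exponential models~\cite{KP}, while the language $\Full$ is undecidable~\cite{Zolin}. The main theorem of~\cite{BKW} says that the intermediate language $\Lang$ has the finite model property over these classes, and is therefore decidable. The models obtained there are bounded by a tower of exponentials whose height grows with the formula, and the authors ask whether doubly exponential models exist. Gogacz, Guti\'errez-Basulto, Ib\'a\~nez-Garc\'ia, Jung and Murlak~\cite{GGIJM} proved that satisfiability is $2$-\ExpTime-complete, using automata that run on infinite tree-like models. To our knowledge, no elementary bound on finite models has been given.

Our main result is that the optimal bound is $2^{2^{\Theta(n)}}$, where $n$ is the length of the formula. The upper bound comes from a filtration. It holds for grades written in binary, and needs neither a normal form nor a preliminary reduction of the depth of the model. The matching lower bound uses no counting other than $\Diamond_{\le1}$.

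Next we consider several independent accessibility relations. The global finite model property fails already for two transitive relations, and the local one is left open in~\cite{BKW}. We prove the local property, again with the optimal bound, for every combination of classes from the modal cube. In the global case one would like at least to decide whether a finite model exists. This question is left open in~\cite{GGIJM} beyond a single transitive relation (see also the introduction of~\cite{BKW}). We show that it is undecidable as soon as a relation ranging over K4, D4 or S4 is accompanied by any second relation, and decidable in all other cases.

Our last result concerns the Euclidean classes K5 and D5. Over them both languages are \NExpTime-complete~\cite{BKW}. The lower bound relies on binary grades, and it is asked in~\cite{BKW} whether this is necessary. It turns out that with unary grades $\Lang$ becomes \ExpTime-complete, whereas $\Full$ remains \NExpTime-complete.

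\smallskip\noindent
\emph{Related formalisms and techniques.}
The results of~\cite{GGIJM} are formulated for the description logic $\SIQ$. This is the multi-modal logic in which some relations are transitive and come with the language $\Lang$, while the others are arbitrary and come with $\Full$. Its knowledge base satisfiability problem is $2$-\ExpTime-complete~\cite{GGIJM}, and our results make the finite version undecidable. For comparison, the two-variable guarded fragment with transitive guards, which has no counting quantifiers, has a decidable finite satisfiability problem~\cite{KT}.

Several of our ingredients come from earlier work. The closures of Section~\ref{s:closures} are a variant of the sets of \emph{relevant successors} of~\cite{GIJ,GGIJM}, for which an exponential bound is known. Our accessibility relation is modelled on the usual transitive filtration~\cite{BRV}. Taking decorated closures as the elements of a new structure resembles the treatment of unary functions in work on extending partial automorphisms~\cite{EHN}. Our lower bounds over transitive frames use at-most restrictions to make two paths meet, as do those in~\cite{KSZ,KP,Zolin}. The undecidability proof adds the fact that a surjection between finite sets of equal size is injective. That fact also underlies cycle reversion for database dependencies and description logics~\cite{CKV,ILS}.

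\smallskip\noindent
\emph{Plan of the paper.}
Section~\ref{s:prelim} fixes the terminology. Section~\ref{s:trans} proves the tight bound for one transitive relation. Section~\ref{s:multi} treats several relations, and Section~\ref{s:unary} treats unary grades over Euclidean frames.

\section{Preliminaries}\label{s:prelim}

\subsection{Formulas and frames}

Formulas are built from propositional variables and $\top$ using $\neg$, $\wedge$ and the modalities $\Diamond^j_{\ge c}$ and $\RD^j_{\ge c}$, where $1\le j\le k$ and $c\ge1$. The number $c$ is the \emph{grade}. In a Kripke structure $\langle W,R_1,\dots,R_k,V\rangle$, the formula $\Diamond^j_{\ge c}\psi$ holds at $w$ if at least $c$ worlds $v$ with $wR_jv$ satisfy $\psi$. The formula $\RD^j_{\ge c}\psi$ is interpreted in the same way with $vR_jw$. We omit the superscript when one relation is under discussion, and then say that $w$ \emph{sees} $v$ if $wRv$.

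Besides the Boolean abbreviations we write $\Diamond\psi$ for $\Diamond_{\ge1}\psi$, $\Box\psi$ for $\neg\Diamond\neg\psi$, $\Diamond_{\le c}\psi$ for $\neg\Diamond_{\ge c+1}\psi$, and $\Diamond_{=1}\psi$ for $\Diamond\psi\wedge\Diamond_{\le1}\psi$. Converse modalities are abbreviated likewise. For a variable $p$ we put $p^{[1]}=p$ and $p^{[0]}=\neg p$. As in~\cite{BKW}, the length $|\varphi|$ is the number of symbols of $\varphi$. A variable is one symbol, and grades are written in binary except in Section~\ref{s:unary}. A structure is a \emph{local model} of $\varphi$ if $\varphi$ holds at some world, and a \emph{global model} if it holds at every world.

The \emph{modal cube} consists of the fifteen classes of frames $\langle W,R\rangle$ defined by combinations of seriality, reflexivity, symmetry, transitivity and the Euclidean property ($xRy$ and $xRz$ imply $yRz$). We divide them into three groups:
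\begin{itemize}
\item the \emph{plain} classes K, D, T, KB, DB, TB, which involve only the first three properties;
\item the \emph{Euclidean} classes K5, D5, K45, D45, KB45, S5;
\item the \emph{properly transitive} classes K4, D4, S4.
\end{itemize}
Each class contains all equivalence relations, and is closed under disjoint unions and under taking connected components. The \emph{fusion} $\cF_1\otimes\dots\otimes\cF_k$ is the class of frames $\langle W,R_1,\dots,R_k\rangle$ with $\langle W,R_j\rangle\in\cF_j$ for all $j$.

In a Euclidean frame, a world without predecessors is a \emph{lantern} and the other worlds are \emph{inner}. We need the following description from~\cite[Lemmas~1 and~6]{BKW}. In a connected Euclidean frame, every inner world sees every inner world, itself included. If the frame is also transitive, then every lantern sees every inner world. It follows that a connected Euclidean frame is serial unless it is a single irreflexive world.

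\subsection{Typed frames}

Fix a formula $\varphi$ of length $n$, and let $\Sigma$ be its set of subformulas. A \emph{type} is a set $\tau\subseteq\Sigma$ that respects the Boolean connectives. That is, for formulas of $\Sigma$ we have $\top\in\tau$; $\neg\psi\in\tau$ iff $\psi\notin\tau$; and $\psi\wedge\psi'\in\tau$ iff $\psi,\psi'\in\tau$. There are at most $2^n$ types.

A \emph{typed frame} is a frame in which each world $x$ carries a type $\tp(x)$. We call $x$ a \emph{$\psi$-world} if $\psi\in\tp(x)$. A world $x$ is \emph{$j$-correct} if, for all formulas of the following forms in $\Sigma$,
\begin{align*}
\Diamond^j_{\ge c}\psi\in\tp(x)&\iff\text{at least $c$ of the $R_j$-successors of $x$ are $\psi$-worlds},\\
\RD^j_{\ge c}\psi\in\tp(x)&\iff\text{at least $c$ of the $R_j$-predecessors of $x$ are $\psi$-worlds}.
\end{align*}
A world is \emph{correct} if it is $j$-correct for every relation $R_j$ of the frame, and a frame is \emph{correct} if all its worlds are. We also use these notions for frames having just one of the relations $R_j$. Formulas that begin with a modality for another relation then act only as labels.

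A Kripke structure becomes a correct typed frame if $\tp(x)$ is the set of formulas of $\Sigma$ true at $x$. Conversely, a typed frame becomes a Kripke structure if each variable $p$ is made true exactly at the $p$-worlds. Distances are measured in the undirected graph formed by all the relations.

\begin{lemma}\label{l:truth}
Suppose that all worlds at distance less than $d$ from a world $x$ of a typed frame are correct. Then a formula $\psi\in\Sigma$ of modal depth at most $d$ holds at $x$ iff $\psi\in\tp(x)$.
\end{lemma}
\begin{proof}
Use induction on $\psi$, for all $x$ and $d$ at once. Variables and Boolean connectives are immediate. If $\psi$ begins with a modality, then $d\ge1$, so $x$ is correct, and the induction hypothesis applies to the neighbours of $x$ with $d-1$ in place of $d$.
\end{proof}

\section{Transitive frames: the size of finite models}\label{s:trans}

In this section there is one relation and the language is $\Lang$. For the upper bound we fix a correct transitive typed frame $\langle W,R,\tp\rangle$, possibly infinite, and build a small one that realizes the same types.

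An ordinary filtration identifies worlds of equal type, which destroys counting. We let a world remember more: the worlds counted by its at-most restrictions, the worlds counted by theirs, and so on. There are only exponentially many of these. We give them distinct names from a fixed finite pool, in all possible ways, and take the resulting descriptions as the new worlds. The pool has enough spare names to describe any world together with its witnesses.

\subsection{Closures}\label{s:closures}

Let $\Diamond_{\ge c_1}\chi_1,\dots,\Diamond_{\ge c_m}\chi_m$ be the formulas of $\Sigma$ that begin with a forward modality, and put
\[
N=c_1c_2\cdots c_m ,
\]
with $N=1$ if $m=0$. The binary representations of the $c_i$ occupy disjoint parts of $\varphi$, so $N\le2^n$. For a world $w$, let $I(w)=\{i:\Diamond_{\ge c_i}\chi_i\notin\tp(w)\}$ and
\[
C_i(w)=
\begin{cases}
\{v: wRv\text{ and }\chi_i\in\tp(v)\}&\text{if }i\in I(w),\\
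\emptyset&\text{otherwise.}
\end{cases}
\]
By correctness, $|C_i(w)|\le c_i-1$. If $wRv$, then every successor of $v$ is a successor of $w$. This gives the following.

\begin{observation}\label{o:mono}
If $wRv$, then $I(w)\subseteq I(v)$, and $C_i(v)\subseteq C_i(w)$ for all $i\in I(w)$.
\end{observation}

A set $X\subseteq W$ is \emph{closed} if $C_i(v)\subseteq X$ for all $v\in X$ and all $i$. Unions of closed sets are closed. The \emph{closure} $\cl(w)$ is the least closed set containing $w$.

\begin{lemma}\label{l:closure}
For every world $w$ we have $|\cl(w)|\le N$.
\end{lemma}
\begin{proof}
For $J\subseteq\{1,\dots,m\}$, let $\cl_J(w)$ be the least set that contains $w$ and is closed under the $C_i$ with $i\in J$. We prove by induction on $|J|$ that $|\cl_J(w)|\le\prod_{i\in J}c_i$ for all $w$.

Put $J_0=J\cap I(w)$ and $J_1=J\setminus J_0$. If $J_0=\emptyset$, then $\cl_J(w)=\{w\}$. Otherwise consider
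\[
X=\{w\}\cup\bigcup_{i\in J_0}\ \bigcup_{v\in C_i(w)}\cl_{J_1}(v).
\]
We have $C_i(w)\subseteq X$ for all $i\in J$. Let $u$ belong to one of the sets $\cl_{J_1}(v)$ in this union. For $i\in J_1$ we have $C_i(u)\subseteq\cl_{J_1}(v)$. For $i\in J_0$, transitivity gives $wRu$, so $C_i(u)\subseteq C_i(w)$ by Observation~\ref{o:mono}. Hence $\cl_J(w)\subseteq X$. By the induction hypothesis,
\[
|X|\le1+\sum_{i\in J_0}(c_i-1)\prod_{i'\in J_1}c_{i'}\le\Bigl(1+\sum_{i\in J_0}(c_i-1)\Bigr)\prod_{i'\in J_1}c_{i'}\le\prod_{i\in J}c_i.\qedhere
\]
\end{proof}

\subsection{The upper bound}

Let $L=N(N+1)$. A \emph{naming} is an injective map $\lambda$ from a closed set into $\{1,\dots,L\}$. For worlds $v,w$ in the domain of $\lambda$, define the \emph{row} of $v$ and the \emph{diagram} of $w$ by
\begin{align*}
\mathrm{row}_\lambda(v)&=\bigl(\lambda(v),\ \tp(v),\ \lambda[C_1(v)],\dots,\lambda[C_m(v)]\bigr),\\
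[w,\lambda]&=\bigl(\lambda(w),\ \{\mathrm{row}_\lambda(v):v\in\cl(w)\}\bigr).
\end{align*}
A diagram consists only of numbers and types, so many pairs $w,\lambda$ may give the same diagram. Let $W'$ be the set of all diagrams. For $x=[w,\lambda]$ put
\[
\tp(x)=\tp(w),\qquad I(x)=I(w),\qquad C_i(x)=\{[v,\lambda]:v\in C_i(w)\}.
\]
These depend only on $x$. Indeed, $x$ has exactly one row for each name in $\lambda[\cl(w)]$. The row named $\lambda(w)$ gives $\tp(w)$, hence $I(w)$, and it gives the names of the worlds $v\in C_i(w)$. The rows of $[v,\lambda]$ are those rows of $x$ that can be reached from the row named $\lambda(v)$ by following the sets of names. Note that $|C_i(x)|\le c_i-1$.

For $x,y\in W'$, let $xR'y$ hold iff both of the following conditions are met:
\begin{itemize}
\item[(F)] $I(x)\subseteq I(y)$, and for every $i\in I(x)$ we have $C_i(y)\subseteq C_i(x)$ and, if $\chi_i\in\tp(y)$, also $y\in C_i(x)$;
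\item[(B)] for every $\RD\psi\in\Sigma$, if $\psi\in\tp(x)$ or $\RD\psi\in\tp(x)$, then $\RD\psi\in\tp(y)$.
\end{itemize}
These conditions are designed to keep out forbidden edges. The next lemma shows that enough edges remain.

\begin{lemma}\label{l:lift}
\leavevmode
\begin{enumerate}
\item[(a)] If $u,v$ lie in the domain of a naming $\mu$ and $uRv$, then $[u,\mu]\,R'\,[v,\mu]$.
\item[(b)] Let $x=[w,\lambda]$, and let $v_1,\dots,v_c$ be distinct successors (predecessors) of $w$, where $c\le N$. Then $x$ has $c$ distinct $R'$-successors ($R'$-predecessors), of types $\tp(v_1),\dots,\tp(v_c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Condition (F) follows from Observation~\ref{o:mono} and the definition of $C_i(u)$. For (B), if $\psi$ or $\RD\psi$ belongs to $\tp(u)$, then $u$ or some predecessor of $u$ is a $\psi$-world. That world sees $v$, so $\RD\psi\in\tp(v)$.

(b) By Lemma~\ref{l:closure}, the closed set $\cl(w)\cup\cl(v_1)\cup\dots\cup\cl(v_c)$ has at most $L$ elements. Hence the restriction of $\lambda$ to $\cl(w)$ extends to a naming $\mu$ of this set, and $[w,\mu]=x$. The diagrams $[v_1,\mu],\dots,[v_c,\mu]$ have distinct first components, and by~(a) they are related to $x$ as required.
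\end{proof}

\begin{lemma}\label{l:filtration}
The typed frame $\langle W',R',\tp\rangle$ is transitive and correct, and realizes the same types as $\langle W,R,\tp\rangle$. It is serial if $R$ is serial, and reflexive if $R$ is reflexive. Moreover, $|W'|\le2^{nN}(N+1)^{2N^2}$.
\end{lemma}
\begin{proof}
Every closure has a naming, so the two frames realize the same types.

\emph{Frame conditions.} Let $xR'y$ and $yR'z$. Then $I(x)\subseteq I(y)\subseteq I(z)$. For $i\in I(x)$ we get $C_i(z)\subseteq C_i(y)\subseteq C_i(x)$, and if $\chi_i\in\tp(z)$, then $z\in C_i(y)\subseteq C_i(x)$. For $\RD\psi\in\Sigma$, if $\psi$ or $\RD\psi$ belongs to $\tp(x)$, then $\RD\psi$ belongs to $\tp(y)$ and hence to $\tp(z)$. Thus $xR'z$. Reflexivity is preserved by Lemma~\ref{l:lift}(a), and seriality by Lemma~\ref{l:lift}(b).

\emph{Correctness.} Let $x=[w,\lambda]$. If $\Diamond_{\ge c_i}\chi_i$ or $\RD\psi$ belongs to $\tp(x)$, then $w$ has the required witnesses. At most $N$ are needed, so Lemma~\ref{l:lift}(b) supplies witnesses for $x$. If $\Diamond_{\ge c_i}\chi_i\notin\tp(x)$, then $i\in I(x)$. By (F), every $\chi_i$-world seen by $x$ lies in $C_i(x)$, so there are fewer than $c_i$ of them. If $\RD\psi\in\Sigma\setminus\tp(x)$, then by (B) no $\psi$-world sees $x$.

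\emph{Size.} There are at most $(L+1)^{c_i-1}$ sets of at most $c_i-1$ names. Since $1+\sum_i(c_i-1)\le N$ and $L+1\le(N+1)^2$, the number of possible rows is at most
\[
L\cdot2^n\cdot\prod_i(L+1)^{c_i-1}\le2^n(N+1)^{2N}.
\]
A diagram is determined by a list of $N$ rows, with repetitions allowed, that starts with the row of its distinguished name. The bound follows.
\end{proof}

Lemmas~\ref{l:truth} and~\ref{l:filtration} give the upper bound.

\begin{theorem}\label{t:upper}
Let $\cF$ be $\mathrm{K4}$, $\mathrm{D4}$ or $\mathrm{S4}$. Let $\varphi$ be a $\Lang$-formula of length $n$, and let $N\le2^n$ be the product of its grades. If $\varphi$ has a local (global) model over $\cF$, then it has one with at most $2^{nN}(N+1)^{2N^2}\le 2^{2^{O(n)}}$ worlds.
\end{theorem}

\subsection{The lower bound}

Fix $h\ge1$ and let $M=2^{2^h}$. We write a formula of length $O(h)$ that counts modulo $M$. A number is stored in the leaves of a binary tree of height $h$. Two consecutive numbers are compared by a third tree, whose nodes we call \emph{links}. A link sees one node from each of the two trees, and records the carries entering and leaving the corresponding segment of bits. The converse modality is used to request the next link.

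Tree nodes are marked by variables $t^s_{\ell,a}$ and links by variables $e^s_{\ell,a}$. Here $\ell\in\{0,\dots,h\}$ is the height of the node, $a\in\{0,1\}$ distinguishes the two children of a node, and $s\in\{0,1\}$ alternates between consecutive numbers. We also use variables $\bit$, $\cin$, $\cout$ and $\spy$, and write $\carry(\alpha,\gamma)$ for $\cin^{[\alpha]}\wedge\cout^{[\gamma]}$. Let $\theta_h$ be the conjunction of the formulas below. The index $\ell$ ranges over $0,\dots,h$ in~\eqref{L2} and over $1,\dots,h$ elsewhere. All other indices range over $\{0,1\}$.
\begin{align}
t^s_{\ell,a}&\to\Diamond_{=1}t^s_{\ell-1,b}\label{L1}\\
e^s_{\ell,a}&\to\Diamond_{=1}t^r_{\ell,a}\label{L2}\\
e^s_{\ell,a}&\to\Diamond_{\le1}t^r_{\ell-1,b}\label{L3}\\
e^s_{\ell,a}\wedge\carry(\alpha,\gamma)&\to\bigvee_{\beta}\Bigl(\Diamond\bigl(e^s_{\ell-1,0}\wedge\carry(\alpha,\beta)\bigr)\wedge\Diamond\bigl(e^s_{\ell-1,1}\wedge\carry(\beta,\gamma)\bigr)\Bigr)\label{L4}\\
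e^s_{0,a}\wedge\carry(\alpha,\gamma)&\to\bigvee_{\delta+\alpha=\delta'+2\gamma}\Bigl(\Diamond\bigl(t^s_{0,a}\wedge\bit^{[\delta]}\bigr)\wedge\Diamond\bigl(t^{1-s}_{0,a}\wedge\bit^{[\delta']}\bigr)\Bigr)\label{L5}\\
t^s_{h,0}&\to\neg t^{1-s}_{h,0}\wedge\RD\bigl(e^s_{h,0}\wedge\cin\bigr)\label{L6}
\end{align}
There are $O(h)$ conjuncts, each of constant length.

\begin{lemma}\label{l:counter}
A transitive global model of $\theta_h$ in which $t^0_{h,0}$ holds somewhere has at least $M$ worlds.
\end{lemma}
\begin{proof}
Put $B_\ell=2^{2^\ell}$. For a world $x$ satisfying $t^s_{\ell,0}\vee t^s_{\ell,1}$ we define a number $\val^s_\ell(x)<B_\ell$. If $\ell=0$, it is the truth value of $\bit$ at $x$. If $\ell>0$, let $x_b$ be the unique successor of $x$ satisfying $t^s_{\ell-1,b}$, given by~\eqref{L1}, and put
\[
\val^s_\ell(x)=\val^s_{\ell-1}(x_0)+B_{\ell-1}\val^s_{\ell-1}(x_1).
\]

Let $z$ satisfy $e^s_{\ell,a}\wedge\carry(\alpha,\gamma)$. By~\eqref{L2} it has unique successors $x$ and $y$ satisfying $t^s_{\ell,a}$ and $t^{1-s}_{\ell,a}$, respectively. We claim that
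\begin{equation}\label{e:add}
\val^s_\ell(x)+\alpha=\val^{1-s}_\ell(y)+\gamma B_\ell .
\end{equation}
For $\ell=0$ this is~\eqref{L5}. For $\ell>0$, take $\beta$ and the two successors $z_0,z_1$ of $z$ provided by~\eqref{L4}. By transitivity, $z$ sees both $x_b$ and the unique successor of $z_b$ satisfying $t^s_{\ell-1,b}$. By~\eqref{L3} these two worlds coincide. In the same way, $y_b$ is the unique successor of $z_b$ satisfying $t^{1-s}_{\ell-1,b}$. The induction hypothesis for $z_0$ and $z_1$ now gives
\begin{align*}
\val^s_{\ell-1}(x_0)+\alpha&=\val^{1-s}_{\ell-1}(y_0)+\beta B_{\ell-1},\\
\val^s_{\ell-1}(x_1)+\beta&=\val^{1-s}_{\ell-1}(y_1)+\gamma B_{\ell-1}.
\end{align*}
Adding $B_{\ell-1}$ times the second equation to the first yields~\eqref{e:add}.

Start from a world $w_0$ satisfying $t^0_{h,0}$. By~\eqref{L6} and~\eqref{e:add} there are worlds $w_1,\dots,w_{M-1}$ such that, for $s=i\bmod2$, the world $w_i$ satisfies $t^s_{h,0}$ and $\val^s_h(w_i)\equiv\val^0_h(w_0)+i\pmod M$. Worlds whose indices have the same parity differ in their values. Worlds whose indices have different parity differ by~\eqref{L6}.
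\end{proof}

To treat local and global models together we use a spy point (cf.~\cite{BS,Zolin}). Let
\[
\varphi_h=\Diamond\Bigl(\spy\wedge\RD t^0_{h,0}\wedge\RB\bigl(\theta_h\wedge\Diamond_{\le1}\spy\wedge\Box\Diamond\spy\bigr)\Bigr).
\]

\begin{theorem}\label{t:lower}
The $\Lang$-formula $\varphi_h$ has length $O(h)$ and grades at most $2$. It has a global model whose frame is a finite partial order. Every transitive local model of $\varphi_h$ has at least $2^{2^h}$ worlds.
\end{theorem}
\begin{proof}
In a transitive local model, let $o$ witness the outermost $\Diamond$, and let $P$ be the set of predecessors of $o$. By transitivity, $P$ is closed under predecessors. It is also closed under successors. Indeed, if $x\in P$ sees $y$, then $y$ sees a world $o'$ satisfying $\spy$. Since $x$ sees both $o$ and $o'$, we have $o'=o$, so $y\in P$. Thus restricting the model to $P$ preserves truth, and Lemma~\ref{l:counter} applies to the restriction.

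It remains to exhibit a global model. Its worlds are $o$, $T(i,u)$ and $E(i,u)$, where $i\in\Z_M$ and $u$ is a binary word of length at most $h$. Every world sees $o$. Whenever $u$ is a prefix of $u'$, possibly equal to it, $T(i,u)$ sees $T(i,u')$, and $E(i,u)$ sees $E(i,u')$, $T(i,u')$ and $T(i+1,u')$. This relation is a partial order.

Write $i$ with $2^h$ bits, position $0$ being the least significant. A word $u$ stands for the segment of those positions whose $h$-digit binary index begins with $u$. Put $s=i\bmod2$ and $\ell=h-|u|$, and let $a$ be the last letter of $u$, or $0$ if $u$ is empty. The valuation is as follows.
\begin{itemize}
\item $T(i,u)$ satisfies $t^s_{\ell,a}$. If $\ell=0$, it satisfies $\bit$ exactly when $i$ has a $1$ at position $u$.
\item $E(i,u)$ satisfies $e^s_{\ell,a}$. The values of $\cin$ and $\cout$ there are the carries entering and leaving the segment $u$ when $i$ is incremented. The carry entering position $0$ is $1$.
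\item $o$ satisfies $\spy$.
\end{itemize}
Variables are false wherever this list does not make them true. Formulas \eqref{L1}--\eqref{L3} and~\eqref{L6} hold by the shape of the frame, since $i$ and $i+1$ have different parity. Formulas~\eqref{L4} and~\eqref{L5} are the rules of binary addition. Hence $\theta_h$ holds everywhere, and $o$ witnesses $\varphi_h$ at every world.
\end{proof}

Theorems~\ref{t:upper} and~\ref{t:lower} combine into our main result.

\begin{theorem}\label{t:main}
Let $\cF$ be $\mathrm{K4}$, $\mathrm{D4}$ or $\mathrm{S4}$. Let $f(n)$ be the least number such that every $\Lang$-formula of length at most $n$ with a local model over $\cF$ has one with at most $f(n)$ worlds. Then $f(n)=2^{2^{\Theta(n)}}$. The same holds for global models.
\end{theorem}

\section{Several relations: local and global finite models}\label{s:multi}

We now work over a fusion $\cF_1\otimes\dots\otimes\cF_k$ of classes from the modal cube.

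\subsection{The local finite model property}

Call a formula \emph{admissible} if $\RD^j_{\ge c}$ with $c\ge2$ occurs in it only when $\cF_j$ is plain. All $\Lang$-formulas are admissible, and so are all concepts of $\SIQ$. Fix an admissible formula $\varphi$ of length $n$. We first treat each relation separately. Then we glue the pieces into a tree, as in the transfer theorems for fusions~\cite{KW,FS}.

\begin{lemma}\label{l:block}
Let $w$ be a world of a correct typed frame $\langle W,R_j,\tp\rangle$ from $\cF_j$. There is a finite typed frame in $\cF_j$, called a \emph{$j$-block}, with the following properties. All its types are realized in $W$. It has a \emph{root} of type $\tp(w)$, and all worlds at distance less than $n$ from the root are $j$-correct. Its size is $2^{2^{O(n)}}$ if $\cF_j$ is properly transitive, and $2^{O(n^2)}$ otherwise.
\end{lemma}
\begin{proof}
For properly transitive classes this is Lemma~\ref{l:filtration}, with the formulas for other relations acting as labels.

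\emph{Plain classes.} For each $v\in W$ choose a set $S(v)$ of at most $n2^n+1$ neighbours of $v$. It should contain enough witnesses for every formula $\Diamond^j_{\ge c}\psi$ or $\RD^j_{\ge c}\psi$ in $\tp(v)$, and a successor of $v$ if there is one. The worlds of the block are the sequences $v_0\dots v_\ell$ with $\ell\le n$ and $v_0=w$, in which each $v_{i+1}$ belongs to $S(v_i)$ and differs from $v_i$ and, if $i>0$, from $v_{i-1}$. The root is the one-element sequence. A sequence has the type of its last element. Two sequences that are equal, or of which one extends the other by one element, are related exactly as their last elements are. We also put a loop on each sequence with $\ell=n$. There are no other edges.

Let $x=v_0\dots v_\ell$ with $\ell<n$. Taking last elements maps $x$, its parent and its children injectively onto a set containing $S(v_\ell)$. This map preserves types, and it preserves and reflects the edges at $x$. So $x$ has all the witnesses it needs, and it has no more successors or predecessors of any type than $v_\ell$ does. Thus $x$ is $j$-correct. The block inherits seriality, reflexivity and symmetry, and it has size $2^{O(n^2)}$.

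\emph{Euclidean classes.} We may assume that the frame is connected. If it is a single irreflexive world, we keep it. Otherwise let $Q$ be its set of inner worlds. For $X\subseteq W$ and a type $\tau$, let $\#_\tau X$ be the minimum of $2^n$ and the number of worlds of type $\tau$ in $X$. Choose $Q'\subseteq Q$ with exactly $\#_\tau Q$ worlds of each type $\tau$. We require that $Q'$ contain $w$ if $w$ is inner, and a successor of $w$ otherwise. All worlds of $Q'$ see all worlds of $Q'$.

For each $x\in Q'$ and each type of a lantern that sees $x$, pick one such lantern, with successor set $X$. Add a new lantern of the same type. Let it see a subset of $Q'$ that contains $x$ and has exactly $\#_\tau X$ worlds of each type $\tau$. The resulting frame has size $2^{O(n)}$ and realizes $\tp(w)$.

The numbers of successors of each type are preserved up to $2^n$, which exceeds every grade. Each $x\in Q'$ still has predecessors of all the types it had before. Moreover, each new edge joins types that were joined by some old edge, so no forbidden predecessor appears. Hence all worlds are $j$-correct. The new frame is Euclidean and serial. If the old frame was reflexive or symmetric, there are no lanterns. If it was transitive, then $X=Q$ for every lantern, so the new lanterns see all of $Q'$. In each case the new frame belongs to $\cF_j$.
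\end{proof}

\begin{theorem}\label{t:local}
Let $\cF_1,\dots,\cF_k$ be classes from the modal cube. If an admissible formula of length $n$ has a local model over $\cF_1\otimes\dots\otimes\cF_k$, then it has one of size $2^{2^{O(n)}}$. If some $\cF_j$ is properly transitive, this bound is optimal. Otherwise size $2^{O(n^3)}$ suffices.
\end{theorem}
\begin{proof}
Relations not mentioned in the formula $\varphi$ can be interpreted as the identity, so we assume $k\le n$. Let $\varphi$ hold at a world $w$ of some model, viewed as a typed frame. Lemma~\ref{l:block} gives a $j$-block for every $j$ and every root type realized in this model.

Start with one world $r$ of type $\tp(w)$ and \emph{generation} $0$. For $g=0,\dots,n-1$, consider each world $x$ of generation $g$ and each $j$ such that $x$ is not yet in a $j$-block. Attach a fresh $j$-block with root of type $\tp(x)$, identifying the root with $x$. Its other worlds get generation $g+1$. At the end, put an $R_j$-loop on every world that is in no $j$-block. Each $R_j$ is then a disjoint union of frames from $\cF_j$.

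Let $x$ be at distance less than $n$ from $r$. Generations differ by at most one along an edge, so $x$ has generation less than $n$, and it lies in exactly one $j$-block for every $j$. The blocks are arranged in a tree. Hence a shortest path from $r$ to $x$ passes through the root of that $j$-block and then stays inside it. So $x$ is $j$-correct. By Lemma~\ref{l:truth}, $\varphi$ holds at $r$.

If $B$ bounds the size of the blocks, there are at most $(1+kB)^n$ worlds. This gives both upper bounds. Optimality follows from Theorem~\ref{t:lower}.
\end{proof}

\subsection{Undecidability of finite global satisfiability}

Over a transitive relation, $\Lang$ can say that certain maps are surjective and that they commute. It has no direct way to say that they are injective, because it cannot count predecessors. A second relation can force the domains and ranges to have equal size. In a finite model this makes the maps bijective, and a grid appears.

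A \emph{tiling system} is a triple $(\cT,\cH,\cV)$, where $\cT$ is finite and $\cH,\cV\subseteq\cT^2$. A \emph{tiling} of the torus $\Z_q^2$ is a map $\rho\colon\Z_q^2\to\cT$ with $(\rho(a,b),\rho(a+1,b))\in\cH$ and $(\rho(a,b),\rho(a,b+1))\in\cV$ for all $a,b$. It is undecidable whether a given tiling system tiles $\Z_q^2$ for some $q\ge1$~\cite{GK}.

For $q$ divisible by $4$ and $a,b\in\Z_q$, write $a\succeq b$ if $a=b$, or if $a$ is odd and $b=a\pm1$. This is a partial order. We extend it coordinatewise to $\Z_q^2$ and write $\succ$ for its strict part. It is the incidence order of the squares, edges and vertices of a grid.

We call the elements of $\Z_4^2$ \emph{colours}, and use a variable $p_c$ for each colour $c$ and a variable for each $t\in\cT$. Let $\nabla_a$ denote $\Diamond^1$ for odd $a$, and $\RD^1$ for even $a$. The formula $\varphi_{\mathrm{grid}}$ says that exactly one colour and exactly one tile hold, and has the following further conjuncts:
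\begin{align}
&(p_c\to\Diamond^1_{=1}p_d)\wedge(p_d\to\RD^1p_c)&&\text{for all colours }c\succ d,\label{G1}\\
&\RD^2p_c\wedge\Diamond^2_{\le1}p_c&&\text{for all colours }c,\label{G2}\\
&p_{(a,b)}\wedge t\to\nabla_a\Bigl(p_{(a+1,b)}\wedge\bigvee_{(t,t')\in\cH}t'\Bigr)&&\text{for all }a,b\in\Z_4,\ t\in\cT,\label{G3}\\
&p_{(a,b)}\wedge t\to\nabla_b\Bigl(p_{(a,b+1)}\wedge\bigvee_{(t,t')\in\cV}t'\Bigr)&&\text{for all }a,b\in\Z_4,\ t\in\cT.\label{G4}
\end{align}

\begin{lemma}\label{l:grid1}
If the system tiles some torus, then $\varphi_{\mathrm{grid}}$ has a finite global model in which $R_1$ is a partial order and $R_2$ is an equivalence relation.
\end{lemma}
\begin{proof}
By repeating the tiling we may assume that $4$ divides $q$. Take $W=\Z_q^2$. Label each point by its tile and by its residue modulo $4$. Let $R_1$ be $\succeq$, and let the classes of $R_2$ be the squares of a partition of the torus into $4\times4$ squares. Since $a-1$, $a$ and $a+1$ are distinct modulo $4$, formula~\eqref{G1} holds. Each $R_2$-class contains every colour exactly once, which gives~\eqref{G2}. The right and upper neighbours of a point witness~\eqref{G3} and~\eqref{G4}.
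\end{proof}

\begin{lemma}\label{l:grid2}
If $\varphi_{\mathrm{grid}}$ has a finite global model in which $R_1$ is transitive, then the system tiles some torus.
\end{lemma}
\begin{proof}
Let $W$ be the universe and $W_c$ the set of worlds of colour $c$. By~\eqref{G2}, each world of $W_c$ has an $R_2$-predecessor in $W_d$, and no two worlds of $W_c$ share one. So $|W_c|\le|W_d|$ for all $c,d$, and all the sets $W_c$ have the same size.

For $c\succ d$, let $f_{c,d}\colon W_c\to W_d$ send a world to its unique $R_1$-successor of colour $d$. By~\eqref{G1} this map is well defined and surjective. Since $W$ is finite, it is a bijection. Let $f_{c,c}$ be the identity. Transitivity of $R_1$ and uniqueness of successors give
\begin{equation}\label{e:comp}
f_{d,d'}\circ f_{c,d}=f_{c,d'}\qquad\text{whenever }c\succeq d\succeq d'.
\end{equation}
For $x$ of colour $(a,b)$, put
\[
\east(x)=
\begin{cases}
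f_{(a,b),(a+1,b)}(x)&\text{if $a$ is odd},\\
f_{(a+1,b),(a,b)}^{-1}(x)&\text{if $a$ is even}.
\end{cases}
\]
Define $\north(x)$ in the same way using the second coordinate. Both maps are permutations of $W$. The only possible witnesses for~\eqref{G3} and~\eqref{G4} at $x$ are $\east(x)$ and $\north(x)$. So the tile of $x$ matches the tile of $\east(x)$ horizontally and that of $\north(x)$ vertically.

The two permutations commute. To see this, let $x$ have colour $(a,b)$, and consider the four colours in $\{a,a+1\}\times\{b,b+1\}$. Exactly one of them, say $c$, has both coordinates odd, and $c\succeq d$ for each $d$ of the four. Put $z=f_{c,(a,b)}^{-1}(x)$ and $z_d=f_{c,d}(z)$. By~\eqref{e:comp}, $f_{d,d'}(z_d)=z_{d'}$ whenever $d\succeq d'$ are among the four colours. Hence $\east(z_{(a,b')})=z_{(a+1,b')}$ for $b'\in\{b,b+1\}$, and $\north(z_{(a',b)})=z_{(a',b+1)}$ for $a'\in\{a,a+1\}$. Both compositions therefore send $x=z_{(a,b)}$ to $z_{(a+1,b+1)}$.

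Finally, fix a world $x$ and let $q=|W|!$. Assigning to $(a,b)$ the tile of $\east^a(\north^b(x))$ gives a well-defined tiling of $\Z_q^2$.
\end{proof}

\begin{theorem}\label{t:undec}
Let $k\ge2$, and let $\cF_1,\dots,\cF_k$ be classes from the modal cube, at least one of which is properly transitive. It is undecidable whether a $\Lang$-formula with grades at most $2$ has a finite global model over $\cF_1\otimes\dots\otimes\cF_k$.
\end{theorem}
\begin{proof}
We may assume that $\cF_1$ is properly transitive, so that it contains all partial orders. Every class contains the equivalence relations. Apply Lemmas~\ref{l:grid1} and~\ref{l:grid2}, interpreting $R_3,\dots,R_k$ as the identity in the former.
\end{proof}

Read as the concept inclusion $\top\sqsubseteq\varphi_{\mathrm{grid}}$, the same formula gives the following.

\begin{corollary}
Finite satisfiability of $\SIQ$ knowledge bases is undecidable. This holds already with two transitive roles, and also with one transitive and one non-transitive role.
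\end{corollary}

\subsection{The remaining fusions}

To show that Theorem~\ref{t:undec} covers all the undecidable cases, we use the semilinearity of spectra of $\mathrm{C}^2$, the two-variable fragment of first-order logic with counting. We need its many-sorted form, due to Kopczy\'nski and Tan~\cite{KopTan} (see also~\cite{BKT}). Given a $\mathrm{C}^2$ sentence and unary predicates $P_1,\dots,P_r$, the set of vectors $(|P_1|,\dots,|P_r|)$ realized in the finite models of the sentence is effectively semilinear. Recall also that semilinear sets are effectively closed under intersection and have decidable emptiness~\cite{GS}.

\begin{theorem}\label{t:dichotomy}
Let $\cF_1,\dots,\cF_k$ be classes from the modal cube. The existence of a finite global model for a $\Lang$-formula over $\cF_1\otimes\dots\otimes\cF_k$ is decidable if and only if $k=1$ or none of the classes is $\mathrm{K4}$, $\mathrm{D4}$ or $\mathrm{S4}$.
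\end{theorem}
\begin{proof}
By Theorems~\ref{t:upper} and~\ref{t:undec}, it remains to give an algorithm when every $\cF_j$ is plain or Euclidean. Let $\Theta$ be the set of types containing the input formula $\varphi$. Let $X_j\subseteq\N^\Theta$ consist of the zero vector and the vectors that count the worlds of each type in the finite correct typed frames $\langle W,R_j,\tp\rangle$ from $\cF_j$ with all types in $\Theta$. Frames with the same vector can be placed on a common typed universe. By Lemma~\ref{l:truth}, $\varphi$ therefore has a finite global model iff $\bigcap_jX_j$ contains a non-zero vector.

Each $\cF_j$ has a $\mathrm{C}^2$-definable subclass that contains all its connected frames. A plain class is itself definable. For a Euclidean class, say that any two worlds having predecessors, equal or not, are related, and add the required axioms of seriality, reflexivity and symmetry. If the class is transitive, say also that every world sees every world that has a predecessor.

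Correctness is expressible in $\mathrm{C}^2$, using one unary predicate for each type. So the set $Y_j$ of vectors arising from this subclass is effectively semilinear. By decomposition into connected components, $X_j$ is the additive monoid $Y_j^*$ generated by $Y_j$. It is effectively semilinear too, because $(A\cup B)^*=A^*+B^*$ and $(b+P^*)^*=\{0\}\cup(b+(\{b\}\cup P)^*)$. Hence we can test whether $\bigcap_jX_j$ contains a non-zero vector.
\end{proof}

\section{Euclidean frames: grades in unary}\label{s:unary}

We return to a single relation, ranging over K5 or D5, and write grades in unary. We use three results of~\cite{BKW} about these two classes. Local and global satisfiability reduce to each other, and the reductions introduce only the grade $1$ (Lemma~3 there). Satisfiability of $\Full$ is in \NExpTime{} (Theorem~4 there). Satisfiability is \ExpTime-hard even if all grades are $1$ (Theorem~11 there). So it suffices to consider global models, which we may take to be connected.

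\subsection{The upper bound without graded converse}

\begin{theorem}\label{t:exp}
With grades in unary, local and global satisfiability for $\mathrm{K5}\Lang$ and $\mathrm{D5}\Lang$ are \ExpTime-complete.
\end{theorem}
\begin{proof}
We give an elimination procedure in the style of~\cite{Pratt}. Let $\varphi$ have length $n$, and let $\Diamond_{\ge c_i}\chi_i$ be as in Section~\ref{s:closures}. Now $\sum_ic_i\le n$. Throughout the proof we consider only types that contain $\varphi$. For K5, models consisting of one irreflexive world are checked directly. All other connected Euclidean frames are serial, so the rest of the procedure is the same for both logics.

A type $\tau$ \emph{fits} a set $S$ of typed worlds if, for every $i$, it contains $\Diamond_{\ge c_i}\chi_i$ exactly when $S$ has at least $c_i$ $\chi_i$-worlds. A type $\sigma$ \emph{may precede} $\tau$ if $\psi\in\sigma$ implies $\RD\psi\in\tau$ for every $\RD\psi\in\Sigma$. A \emph{kernel} is a non-empty set $Z$ of at most $2n$ typed worlds such that each type in $Z$ fits $Z$ and may precede each type in $Z$. A type $\tau$ is \emph{free} for $Z$ if
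\begin{itemize}
\item $\tau$ fits $Z$, and every type in $Z$ may precede $\tau$;
\item every formula of $\tau$ belongs to some type in $Z$;
\item $\chi_i\in\tau$ implies $\Diamond_{\ge c_i}\chi_i\in\tau$, for all $i$.
\end{itemize}

For each kernel $Z$ we build a typed Euclidean frame. Its set $Q_0$ of inner worlds, on which the relation is total, consists of $Z$ and $n+1$ fresh worlds of each free type. It has a lantern of type $\sigma$ with successor set $S\subseteq Q_0$ whenever $1\le|S|\le n+1$ and $\sigma$ fits $S$, may precede every type in $S$, and contains no formula $\RD\psi$. Call an inner world \emph{unsupported} if its type contains some $\RD\psi$ but no $\psi$-world sees it. We repeatedly delete an unsupported world, together with all lanterns that see it. We accept if, for some kernel, no world of the kernel is ever deleted. There are $2^{O(n^2)}$ kernels up to isomorphism, and each frame has size $2^{O(n^2)}$, so this takes exponential time.

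Suppose that the procedure accepts with kernel $Z$. If $Z$ has fewer than $c_i$ $\chi_i$-worlds, then no free type contains $\chi_i$. So each surviving inner type fits the set of surviving inner worlds. By the first two conditions on free types, each inner type may precede each inner type. The surviving lanterns have kept all their successors, and no world is unsupported. Hence the remaining frame is correct, and it is a serial Euclidean global model of $\varphi$.

Conversely, take a connected serial global model, and let $Q$ be its set of inner worlds. Form $Z\subseteq Q$ as follows. For each $\psi\in\Sigma$ true somewhere in $Q$, include one $\psi$-world. For each $i$, include $c_i$ of the $\chi_i$-worlds of $Q$, or all of them if there are fewer. Then $Z$ is a kernel, and the types realized in $Q\setminus Z$ are free. Let $Q_1\subseteq Q_0$ consist of $Z$ and the fresh worlds of these types. We show that, as long as all of $Q_1$ is present, none of its worlds is unsupported. It follows that the procedure accepts.

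Let $x\in Q_1$ and $\RD\psi\in\tp(x)$. Put $w=x$ if $x\in Z$, and otherwise choose $w\in Q\setminus Z$ of the same type as $x$. If $\psi$ holds somewhere in $Q$, then $Z$ contains a witness for $x$. Otherwise some lantern $l$ of the model satisfies $\psi$ and sees $w$. Choose at most $n+1$ successors of $l$, including $w$ and enough witnesses for all formulas $\Diamond_{\ge c_i}\chi_i\in\tp(l)$. Map them injectively into $Q_1$, preserving types, fixing the members of $Z$ and sending $w$ to $x$. Our frame has a lantern of type $\tp(l)$ whose successor set is the image of this map. That lantern has not been deleted, and it is a witness for $x$.
\end{proof}

\subsection{The lower bound with graded converse}

When predecessors can be counted, the large grade in the reduction of~\cite{BKW} can be avoided. We do so by adapting Tobies' description of a torus~\cite{Tobies}, with lanterns playing the role of edges.

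\begin{theorem}\label{t:nexp}
Local and global satisfiability for $\mathrm{K5}\Full$ and $\mathrm{D5}\Full$ are \NExpTime-complete even if all grades are at most $2$.
\end{theorem}
\begin{proof}
There is a tiling system $(\cT,\cH,\cV)$ for which the following problem is \NExpTime-hard (see~\cite[Definition~1]{BKW}). Given $t_0,\dots,t_{h-1}\in\cT$, is there a tiling $\rho$ of $\Z_{2^h}^2$ with $\rho(0,i)=t_i$ for all $i<h$?

We encode the \emph{position} of a world in $\Z_{2^h}^2$ by $2h$ variables. For $d\in\{1,2\}$, let $b_d$ be the variable holding the lowest bit of coordinate $d$. We also use the tiles as variables, and four variables $g_{d,s}$ with $s\in\{0,1\}$. Inner worlds are defined by $\RD\top$. Our formula is the conjunction of $\Diamond\top$ and the following requirements.
\begin{enumerate}
\item An inner world carries exactly one tile and none of the $g_{d,s}$. If its position is $(0,i)$ with $i<h$, then its tile is $t_i$.
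\item An inner world has exactly one successor with position $(0,0)$, and satisfies $\RD_{=1}g_{d,s}$ for all $d,s$.
\item A world satisfying $g_{d,s}$ has exactly one successor satisfying $b_d^{[s]}$, its \emph{source}, and exactly one satisfying $b_d^{[1-s]}$, its \emph{target}.
\item For such a world, the position of the target is that of the source with coordinate $d$ incremented modulo $2^h$. The pair of their tiles, source first, is in $\cH$ if $d=1$ and in $\cV$ if $d=2$.
\end{enumerate}
The last requirement is a Boolean condition of polynomial size on the variables of the source and the target. For a variable $p$, these two values are given by $\Diamond(b_d^{[s]}\wedge p)$ and $\Diamond(b_d^{[1-s]}\wedge p)$. So the whole formula has polynomial length and grades at most $2$.

A tiling yields a serial Euclidean global model. Its inner worlds are the points of the torus. For each point and each direction $d$ there is a lantern that sees this point and the next one in direction $d$. It is labelled $g_{d,s}$, where $s$ is the value of $b_d$ at the first point.

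Conversely, consider a connected Euclidean global model. It has inner worlds because of $\Diamond\top$. For an inner world $w$ at which $b_d$ has value $s$, let $f_d(w)$ be the target of the unique $g_{d,s}$-predecessor of $w$. An inner world at which $b_d$ has value $1-s$ is the target of its own unique $g_{d,s}$-predecessor, so it has exactly one preimage. Thus $f_d$ is a permutation of the inner worlds that increments coordinate $d$. All positions therefore occur equally often among the inner worlds. Since $(0,0)$ occurs exactly once, so does every position. By requirements~1 and~4, the tiles of the inner worlds form the desired tiling.
\end{proof}

\section{Conclusions}

We have shown that the finite model property of $\mathrm{K4}\Lang$, $\mathrm{D4}\Lang$ and $\mathrm{S4}\Lang$ holds with the optimal bound $2^{2^{\Theta(n)}}$. The upper bound carries over to local models for all fusions of classes from the modal cube. For finite global models, Theorem~\ref{t:dichotomy} says exactly which fusions are decidable. Together with the results on unary grades, this answers the questions of~\cite{BKW} on the size of models, on multi-modal logics and on the encoding of numbers.

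We leave two finer questions open. First, the formulas of Theorem~\ref{t:lower} use linearly many variables. If each variable is charged a logarithmic number of bits, they give the lower bound $2^{2^{\Omega(n/\log n)}}$, and we have not determined the optimal bound for a fixed finite set of variables. Second, we have not determined the exact complexity of the decidable multi-modal cases of Theorem~\ref{t:dichotomy}.

\end{document}
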